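\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{re}[thm]{Result}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\BH}{BH}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{The Existence Problem for Butson Hadamard Matrices
Invariant under Abelian $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a prime and let $K$ be an abelian group of order $p^m>1$ and exponent $p^e$.
A $\BH(K,h)$ matrix is a $K$-invariant complex Hadamard matrix of order $|K|$ with
$h$th roots of unity as entries.
We prove that a $\BH(K,p^b)$ matrix exists if and only if
\begin{itemize}
\item[(i)] $b\ge \max\{1,\ e-\lfloor m/2\rfloor\}$ and
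\item[(ii)] $b\ge 2$ if $p=2$ and $m$ is odd, or if $p$ is odd and
$K\cong \Z_{p^{c+1}}\times\Z_{p^c}$ with $c\ge 2$.
\end{itemize}
Except when $b=1$ and $K$ is one of the groups in (ii), the same criterion decides the existence
of $\BH(K,h)$ matrices for every $h$ of $p$-adic valuation $b\ge1$.
This strengthens the construction of Do Duc and Schmidt for arbitrary finite abelian groups
and extends their characterization from cyclic to all abelian $p$-groups.
The main step is a nonexistence proof for two families of relative difference sets.
It completes the determination of the abelian groups that contain a
$(p^m,p,p^m,p^{m-1})$ relative difference set.
\end{abstract}

\section{Introduction}
We write $U_h$ for the group of complex $h$th roots of unity, $\Z_n$ for the integers modulo $n$,
$\nu_p$ for the $p$-adic valuation, and $\exp(K)$ for the exponent of a finite abelian group $K$.
A square matrix over $U_h$ with pairwise orthogonal rows is a \textbf{Butson Hadamard matrix}.
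If its rows and columns are indexed by $K$ and its $(g,k)$ entry depends only on $g-k$,
it is a {\boldmath$\BH(K,h)$} \textbf{matrix}.
These matrices are equivalent to perfect arrays, and they include generalized bent functions and
abelian Hadamard difference sets; see the survey \cite{survey}.

\medskip

Our starting point is the following theorem of Do Duc and Schmidt \cite[Cor.~2.3, Thm.~3.6]{ds}.

\begin{re}\label{old}
Let $K$ be a finite abelian group. Suppose that
$\nu_p(h)\ge\lceil\nu_p(\exp(K))/2\rceil$ for all primes $p$ dividing $|K|$, and that $4$ divides $h$
in case $\nu_2(|K|)$ is odd and $\Z_2$ is a direct factor of $K$. Then there is a $\BH(K,h)$ matrix.
For cyclic groups of prime power order, the converse holds.
\end{re}

For noncyclic groups the converse is false.
Further matrices, mostly for groups of the form $R\times R$ with $R$ a local ring, were constructed by Do Duc \cite{duc}
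and by Schmidt, Wong, and Xiang \cite{swx}, and Blake \cite{blake} gave an explicit recursion
for square arrays. In the cyclic case, Leung, Schmidt, and Zhao \cite{lsz} recently listed all
$\BH(\Z_{p^2},h)$ matrices.

\medskip

Most is known when $h=p$ is prime, through the theory of relative difference sets.
Let $G$ be an abelian group of order $p^{m+1}$ and let $N$ be a subgroup of order $p$.
A set $R$ of coset representatives of $N$ is a $(p^m,p,p^m,p^{m-1})$
\textbf{relative difference set} if each element of $G\setminus N$ is a difference of two elements of $R$ in
exactly $p^{m-1}$ ways. For $G=K\times N$, such a set is equivalent to a $\BH(K,p)$ matrix.
The $\BH(K,2)$ problem for $2$-groups was solved by Turyn \cite{tur}, Davis \cite{dav1}, and Kraemer \cite{kra}.
For $p=2$, and for all $p$ when $m$ is even, the groups containing these relative difference sets
were determined by Ma and Schmidt \cite{ms1}, building on Davis \cite{dav2}.

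\medskip

The case where $p$ and $m$ are both odd was left open in \cite{ms1}. Write $m=2c+1$. The condition
$\exp(G)\le p^{c+1}$ is necessary \cite{mp}, and the constructions in \cite{ms1} and in the work of Davis and Jedwab \cite{dj}
show that it is sufficient apart from two families. For odd $p$, we call $(G,N)$ \textbf{exceptional} if
\begin{equation}\label{exc}
\begin{split}
&G\cong\Z_{p^{c+1}}\times\Z_{p^{c+1}} \text{ with } c\ge1,\text{ or}\\
&G=K\times N \text{ with } K\cong\Z_{p^{c+1}}\times\Z_{p^c} \text{ and } c\ge2.
\end{split}
\end{equation}
The smallest case $\Z_{p^2}\times\Z_{p^2}$ is treated in \cite{ms2}, and we claim no novelty for it.
To our knowledge, the other cases have remained undecided.

\medskip

In this paper we determine all pairs $(K,p^b)$, with $K$ an abelian $p$-group, for which a $\BH(K,p^b)$ matrix exists
(Theorem \ref{main}). Section 2 replaces the bound $\lceil\nu_p(\exp(K))/2\rceil$ of Result \ref{old} by
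$\nu_p(\exp(K))-\lfloor\nu_p(|K|)/2\rfloor$. The construction is a version of the building set recursion of
Davis and Jedwab \cite{dj} for roots of unity of order $p^b$.
In Section 3, the field descent method shows, as in \cite{ds}, that the new bound is best possible.

\medskip

The difficult part is to prove that no exceptional pair admits a relative difference set
(Theorems \ref{square} and \ref{rect}). These groups satisfy the exponent bound, so a different obstruction is needed.
We decompose a putative solution into functions supported on lines. A positivity argument
shows that every point is on $0$, $1$, or $p$ of these lines, and the carries arising in addition modulo $p^2$
then restrict how the lines can cross. Lines in an affine plane and carries are also used,
for a different problem, in \cite{lsz}.
The obstruction depends on the alphabet: for every $c\ge2$, there is a
$\BH(\Z_{3^{c+1}}\times\Z_{3^c},6)$ matrix but no $\BH(\Z_{3^{c+1}}\times\Z_{3^c},3)$ matrix.
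The cases our results do not cover are listed in Remark \ref{open}.

\section{The Construction}
Groups are written additively, and $\zeta_t=\exp(2\pi i/t)$. For a function $x$ on a finite abelian group $G$ and a
character $\chi$ of $G$, put
$$\hat x(\chi)=\frac1{|G|}\sum_{g\in G}x(g)\overline{\chi(g)}.$$
Let $N$ be a cyclic subgroup of $G$ and let $\omega$ be a faithful character of $N$. We call $x:G\to U_h$
{\boldmath$(G,N)$}\textbf{-perfect} if $x(g+n)=\omega(n)x(g)$ for all $g\in G$, $n\in N$, and
$$|\hat x(\chi)|^2=1/|G:N|\quad\text{for every character $\chi$ extending $\omega$}.$$
By Galois conjugation, the existence of such a function does not depend on $\omega$.

\medskip

The matrix $(x(g-k))_{g,k\in K}$ is a $\BH(K,h)$ matrix if and only if $x:K\to U_h$ is $(K,\{0\})$-perfect
\cite[Lem.~3.3]{ds}. In particular, the restriction of a $(K\times N,N)$-perfect function to $K$ gives such a matrix.
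If $|N|=p$ and $|G:N|=p^m>1$, then $x\mapsto\{g:x(g)=1\}$ is a bijection from the
$(G,N)$-perfect functions with values in $U_p$ to the $(p^m,p,p^m,p^{m-1})$ difference sets relative to $N$.
This is the usual character criterion, since the nontrivial characters of $N$ are Galois conjugates.

\medskip

The next lemma is the recursive step; compare \cite{dj} and \cite[Thm.~4.1]{blake}.

\begin{lem}\label{step}
Let $G$ be an abelian $p$-group, $N\ne\{0\}$ a cyclic subgroup, $G_1$ a subgroup of index $p$ containing $N$, and
$z\in G_1\setminus N$ an element of order $p$. Choose $n\in N$ with $\omega(n)=\zeta_p$, put
$Z_t=\langle z-tn\rangle$ for $t\in\Z_p$, and view $N$ as a subgroup of $G_1/Z_t$.
If there is a $(G_1/Z_t,N)$-perfect function $x_t$ with values in $U_h$ for each $t$, then there is a $(G,N)$-perfect function
with values in $U_h$.
\end{lem}

\begin{proof}
Let $r_t$, $t\in\Z_p$, represent the cosets of $G_1$, and set $x(r_t+g)=x_t(g+Z_t)$ for $g\in G_1$.
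A character $\chi$ extending $\omega$ is trivial on exactly one $Z_t$, namely the one with $\chi(z)=\zeta_p^t$.
Only the coset $r_t+G_1$ contributes to $\hat x(\chi)$. Hence
$|\hat x(\chi)|^2=p^{-2}/|G_1/Z_t:N|=1/|G:N|$.
\end{proof}

\begin{thm}\label{constr}
Let $G$ be an abelian $p$-group and let $N$ be a cyclic subgroup of order $p^b>1$ and index $p^m$. Suppose that
$\exp(G)\le p^{b+\lfloor m/2\rfloor}$. If $b=1$ and $m$ is odd, suppose also that $p$ is odd and $(G,N)$ is not exceptional.
Then there is a $(G,N)$-perfect function with values in $U_{p^b}$.
\end{thm}

\begin{proof}
We use induction on $m$. For $m=0$, take $x=\omega$. For $m=1$, the subgroup $N$ is cyclic of maximal order, so
$G=N\times\Z_p$. Take $x(n,t)=\omega(n)\zeta_p^{t^2}$ if $p$ is odd, and $x(n,t)=\omega(n)\zeta_4^{t^2}$ if $p=2$, in which case
$b\ge2$. Now let $m\ge2$ and $c=\lfloor m/2\rfloor$. Note that $G$ is not cyclic.
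It suffices to find $G_1$ and $z$ as in Lemma \ref{step} such that all pairs $(G_1/Z_t,N)$ satisfy the assumptions of the theorem,
with $m-2$ in place of $m$.

\medskip\noindent
{\bf Case 1} $b\ge2$ or $m$ is even.
We only need $\exp(G_1)\le p^{b+c-1}$. Let $z\notin N$ be any element of order $p$. If $\exp(G)<p^{b+c}$, let $G_1$ be any
subgroup of index $p$ containing $N$ and $z$. Otherwise $G=\langle g\rangle\times G'$, where $g$ has order $p^{b+c}$
and $|G'|=p^{m-c}\le p^{b+c-1}$. Then $G_1=\langle pg\rangle\times G'$ consists of all elements of order at most $p^{b+c-1}$,
and so it contains $N$ and $z$.

\medskip\noindent
{\bf Case 2} $b=1$ and $m=2c+1$.
A subgroup of order $p$ lies in a cyclic direct factor. So we can write
$G=\langle g_0\rangle\times\cdots\times\langle g_r\rangle$ with $N\le\langle g_0\rangle$, where $g_i$ has order $p^{e_i}$
and $e_1\ge\cdots\ge e_r\ge1$. Call $(e_0;e_1,\ldots,e_r)$ the type of $(G,N)$.
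The exceptional types of order $p^{2c+2}$ are $(c+1;c+1)$ and, for $c\ge2$, $(1;c+1,c)$.

Let $G_1$ arise from $G$ by replacing $g_0$ with $pg_0$ if $e_0>e_1$, and $g_1$ with $pg_1$ otherwise.
Then $N\le G_1$. Let $(f_0;f_1,\ldots,f_s)$ be the type of $(G_1,N)$, with generators $h_0,\ldots,h_s$.
At most one $e_i$ equals $c+1$, so $f_i\le c$ for all $i$. As $\sum f_i=2c+1$, we have $s\ge2$.
If $c\ge2$, this type is not $(1;c,c)$, since otherwise $(G,N)$ would have type $(1;c+1,c)$.

Put $z=p^{f_1-1}h_1$. Then $Z_t$ is generated by $p^{f_1-1}h_1-t'p^{f_0-1}h_0$, where $t'\equiv0\pmod p$ only for $t=0$.
If $t=0$ or $f_1\le f_0$, we can change $h_1$ so that $Z_t\le\langle h_1\rangle$. Otherwise, $Z_t$ lies in the direct factor generated by
$t'h_0-p^{f_1-f_0}h_1$, and $N$ is mapped into the image of $\langle h_1\rangle$.
Up to reordering and deleting zeros, the type of $(G_1/Z_t,N)$ thus is
$$(f_0;f_1-1,f_2,\ldots,f_s)\quad\text{or}\quad(f_1;f_0-1,f_2,\ldots,f_s).$$
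An exceptional type of order $p^{2c}$ has $c\ge2$ and an entry $c$ after the semicolon.
This would force $f_2=c$, and hence $(G_1,N)$ would have type $(1;c,c)$, which we have excluded.
\end{proof}

Call an abelian $p$-group \textbf{critical} if $p=2$ and its order is not a square, or if $p$ is odd
and it is isomorphic to $\Z_{p^{c+1}}\times\Z_{p^c}$ for some $c\ge2$.

\begin{cor}\label{suff}
Let $K$ be a finite abelian group. A $\BH(K,h)$ matrix exists if, for every prime divisor $p$ of $|K|$,
\begin{itemize}
\item[$(i)$] $\nu_p(h)\ge\max\{1,\ \nu_p(\exp(K))-\lfloor\nu_p(|K|)/2\rfloor\}$ and
\item[$(ii)$] $\nu_p(h)\ge2$ if the Sylow $p$-subgroup of $K$ is critical.
\end{itemize}
\end{cor}

\begin{proof}
For each Sylow subgroup $K_p$, apply Theorem \ref{constr} to $K_p\times N$, where $N$ is cyclic of order $p^{\nu_p(h)}$.
The Kronecker product of the resulting matrices is a $\BH(K,h)$ matrix.
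\end{proof}

\begin{remark}\rm
The assumptions of Result \ref{old} imply (i) and (ii). Indeed, $\nu_p(|K|)\ge\nu_p(\exp(K))$,
and a critical group has exponent at least $p^3$ or a direct factor $\Z_2$.
The gain is unbounded. For $K=\Z_{p^{n+2}}\times\Z_{p^{n-2}}$, Result \ref{old} requires $\nu_p(h)\ge n/2+1$, while
Corollary \ref{suff} requires $\nu_p(h)\ge2$.
\end{remark}

We now introduce the functions on which the rest of the paper is based. Let $p$ be odd, let $\lambda$ be the Legendre symbol modulo $p$, and put
$$\zeta=\zeta_p,\qquad \gamma=\sum_{t\in\Z_p}\lambda(t)\zeta^t,\qquad q=p^{c+1}\ \text{ with } c\ge1.$$
Recall that $\gamma\bar\gamma=p$ and $\bar\gamma=\pm\gamma$. For a function $x$ on $\Z_q^2$, write $\hat x(r,s)$ for its
coefficient at the character $(k_1,k_2)\mapsto\zeta_q^{rk_1+sk_2}$. For $\theta\in\Z_p\setminus\{0\}$ and $a,\beta\in\Z_q$, set
\begin{equation}\label{phi}
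\varphi_{\theta,a,\beta}(k)=p^{-c}\sum_{\substack{s\in\Z_q\\ s\equiv\theta\ (p)}}\zeta_q^{s(k_1+ak_2-\beta)}.
\end{equation}
This equals $\zeta^{\theta(k_1+ak_2-\beta)/p^c}$ if $k_1+ak_2\equiv\beta\pmod{p^c}$, and it is $0$ otherwise.

\begin{thm}\label{six}
A $\BH(\Z_{3^{c+1}}\times\Z_{3^c},6)$ matrix exists for every $c\ge1$.
\end{thm}

\begin{proof}
Let $p=3$. We first show that
$$x=\gamma^{-1}\sum_{a=0}^{q-1}\varphi_{1,a,(a^3-a)/3}$$
is a $(\Z_q^2,\langle(3^c,0)\rangle)$-perfect function with values in $U_6$. By (\ref{phi}), its Fourier coefficients are as required.
Fix integers $k_1,k_2$. By Hensel's lemma, $F(T)=T^3-T-3(k_1+k_2T)$ has $3$-adic roots $r_0,r_1,r_2$ with
$r_j\equiv j\pmod3$, and their sum is $0$. The summand with index $a$ is nonzero at $k$ if and only if $q$ divides $F(a)$,
that is, if and only if $a$ is one of the least nonnegative residues $a_j$ of the $r_j$ modulo $q$.
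Its value then is $\zeta^{-F(a_j)/q}=\zeta^{(a_j-r_j)/q}$. The three exponents add up to $(a_0+a_1+a_2)/q\in\{1,2\}$.
So exactly two of them agree modulo $3$, and the sum of the three values lies in $\gamma U_6$.

Now let $|N|=3$. We show by induction on $c$ that $G=\Z_{3^{c+1}}\times\Z_{3^c}\times N$ carries a $(G,N)$-perfect function
with values in $U_6$. For $c=1$, use Theorem \ref{constr}. For $c\ge2$, apply Lemma \ref{step} with
$G_1=3\Z_{3^{c+1}}\times\Z_{3^c}\times N$ and $z$ in the second factor. Then $G_1/Z_0=\Z_{3^c}\times\Z_{3^{c-1}}\times N$ is covered by induction,
and $G_1/Z_t\cong\Z_{3^c}^2$ for $t\neq0$ is covered by the first part of the proof.
\end{proof}

\section{Necessary Conditions}
We need two known facts. Part (a) of the first is a case of the field descent \cite[Thm.~2.2.2]{sch}; see also \cite[Result~3.4]{ds}.
Part (b) follows from Kronecker's theorem, as only one prime ideal of $\Z[\zeta_{p^e}]$ contains $p$.

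\begin{re}\label{fd}
Let $p$ be a prime not dividing $h'$, let $e\ge1$, and let $X\in\Z[\zeta_{p^eh'}]$ satisfy $|X|^2=p^m$.
\begin{itemize}
\item[$(a)$] For some $j$, the number $\zeta_{p^e}^jX$ lies in $\Q(\zeta_{ph'})$ if $p$ is odd, and in $\Q(\zeta_{4h'})$ if $p=2$.
\item[$(b)$] If $h'=1$ and $p$ and $m$ are odd, then $X=\pm\zeta_{p^e}^jp^{(m-1)/2}\gamma$ for some $j$.
\end{itemize}
\end{re}

The second fact is the classification of planar functions of prime order, due to Gluck \cite{glu},
Hiramine \cite{hir}, and R\'onyai and Sz\H{o}nyi \cite{rs}. Formula (\ref{gauss}) follows by completing the square.

\begin{re}\label{planar}
Let $p$ be an odd prime and let $y:\Z_p\to\Z_p$ satisfy $|\sum_t\zeta^{y(t)-\theta t}|^2=p$ for all $\theta\in\Z_p$.
Then $y$ is a polynomial of degree $2$. If $A$ is its leading coefficient, then
\begin{equation}\label{gauss}
\sum_{t\in\Z_p}\zeta^{y(t)-\theta t}=\lambda(A)\gamma\zeta^{P(\theta)},
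\end{equation}
where $P$ is a polynomial of degree $2$ with leading coefficient $-1/(4A)$.
In particular, for $p=3$ the sign $\lambda(A)$ determines the leading coefficient of $P$.
\end{re}

The following bound is obtained by the method of \cite{tur} and \cite[Thm.~3.6]{ds}.

\begin{thm}\label{bound}
Let $G$ be an abelian group of exponent $p^e$, let $N$ be a cyclic subgroup of index $p^m$, and let $b=\nu_p(h)\ge1$.
If $p=2$ and $b=1$, assume that $m$ is even. If there is a $(G,N)$-perfect function $x:G\to U_h$, then $e\le b+\lfloor m/2\rfloor$.
\end{thm}

\begin{proof}
We may assume $e>b$. Write $h=p^bh'$. Put $d=2$ if $p=2$ and $b=1$, and $d=b$ otherwise, and let $F=\Q(\zeta_{p^dh'})$.
The characters extending $\omega$ generate the character group, so one of them, say $\chi$, has order $p^e$.
The sum $X=\sum_{g\in G/N}x(g)\overline{\chi(g)}$ satisfies $|X|^2=p^m$. By Result \ref{fd}(a), we can translate $x$ so that $X\in F$.
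The numbers $\zeta_{p^e}^j$, $0\le j<p^{e-d}$, are linearly independent over $F$.
Hence $X$ equals the sum of the $p^{m-e+d}$ terms with $\chi(g)\in U_{p^d}$, which gives $e\le d+m/2$.

It remains to consider $p=2$, $b=1$. Here $X=A+B\zeta_4$, where $A,B\in\Q(\zeta_{h'})$ are sums of $2^{m-e+1}$ roots of unity each.
As $A-B\zeta_4$ is a conjugate of $X$, we get $2^m=|A|^2+|B|^2\le2^{2(m-e+1)+1}$.
Thus $2e\le m+3$, and the assertion follows as $m$ is even.
\end{proof}

We turn to the exceptional pairs. Until the end of the proof of Theorem \ref{rect}, $p$ is odd,
and $\zeta$, $\lambda$, $\gamma$, $c$, $q$ are as in Section 2. For $B\in\Q(\zeta)$, let
$M(B)=\Tr(B\bar B)/(p-1)$, where $\Tr$ is the trace to $\Q$.
Part (c) of the next lemma is a form of a theorem of R\'edei, and its proof is in the spirit of Somlai \cite{som}.

\begin{lem}\label{sums}
Let $B=\sum_{j=1}^n\varepsilon_j\zeta^{t_j}$ with $\varepsilon_j=\pm1$ and $t_j\in\Z_p$. Suppose that $B/\gamma$ is an arithmetic mean of elements of $U_p$.
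\begin{itemize}
\item[$(a)$] If $B/\gamma\notin U_p$, then $M(B)\le n$, with equality only if $n\le1$.
\item[$(b)$] If $B/\gamma\in U_p$, then $M(B)=p$ and $n\ge p-1$. Moreover, $n=p-1$ implies that the $t_j$ are distinct and $\sum\varepsilon_j=0$,
and $n=p$ implies that all $\varepsilon_j$ are equal.
\item[$(c)$] If $\sum\varepsilon_j=0$, then $B=0$ or $B/\gamma\in U_p$.
\end{itemize}
\end{lem}

\begin{proof}
For $t\in\Z_p$, put $\mu(t)=1+\sum_j\varepsilon_j\lambda(t_j-t)$ and $\kappa(t)=\sum_{j:\,t_j=t}\varepsilon_j$. Then
$$\sum_t\mu(t)=p\quad\text{and}\quad B/\gamma=B\bar\gamma/p=\frac1p\sum_t\mu(t)\zeta^t.$$
A representation as a rational combination of the $\zeta^t$ with coefficient sum $1$ is unique. So the assumption gives $0\le\mu(t)\le n+1$.
Modulo $p$, the function $\mu$ is a polynomial of degree at most $(p-1)/2$. If this polynomial is zero, then $\mu$ has a single nonzero value and $B/\gamma\in U_p$.
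Hence
\begin{equation}\label{supp}
B/\gamma\in U_p\quad\text{or}\quad\mu(t)>0\text{ for at least $(p+1)/2$ values of $t$}.
\end{equation}

(a) The case $n\le1$ is clear, so let $n\ge2$. We have $(p-1)M(B)=\sum_t\mu(t)^2-p$, and therefore
$$(p-1)(n-M(B))=\sum_t\mu(t)(n+1-\mu(t))-n.$$
All terms of the sum are nonnegative, and those with $1\le\mu(t)\le n$ are at least $n$.
There are at least two such terms, since otherwise (\ref{supp}) gives $\sum\mu(t)\ge3(p-1)/2+1>p$. Thus $M(B)<n$.

(b) If $B=\gamma\zeta^\tau$, then $M(B)=p$ and $\kappa(t)=\lambda(t-\tau)+\sigma$ for some integer $\sigma$. So $\sum\varepsilon_j=p\sigma$.
If $\sigma\ne0$, then $n\ge p$, with equality only if all $\varepsilon_j$ agree. If $\sigma=0$, then $n$ is even and $n\ge p-1$,
with equality only if the $t_j$ are distinct.

(c) Suppose $B\neq0$ and choose $\tau$ with $\kappa(\tau)\ne0$.
The sum $\sum_t\lambda(t_j-t)\lambda(\tau-t)$ is $p-1$ for $t_j=\tau$ and $-1$ otherwise. As $\sum\varepsilon_j=0$, we get
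$\sum_t\mu(t)\lambda(\tau-t)=p\kappa(\tau)$. Since $\mu\ge0$ and $\sum\mu(t)=p$, it follows that $\lambda(\tau-t)$ has the same nonzero value
for all $t$ with $\mu(t)>0$. Now apply (\ref{supp}).
\end{proof}

We call $x:\Z_q^2\to U_p$ \textbf{admissible} if $|\hat x(s,sa)|\in\{0,p^{-c-1/2}\}$ for all $a\in\Z_q$ and all units $s\in\Z_q$.
For $\theta\in\Z_p$, put
$$x_\theta(k)=\frac1p\sum_{t\in\Z_p}x(k_1+tp^c,k_2)\zeta^{-\theta t}.$$
This is the part of the Fourier expansion of $x$ with $r\equiv\theta\pmod p$. We have
\begin{equation}\label{pars}
\sum_\theta x_\theta(k)=x(k)\quad\text{and}\quad\sum_\theta|x_\theta(k)|^2=1.
\end{equation}

Let $x$ be admissible and $\theta\in\{1,\ldots,p-1\}$. If $\hat x(\theta,\theta a)\ne0$, then Result \ref{fd}(b), applied to $q^2\hat x(\theta,\theta a)$, gives
$\hat x(\theta,\theta a)=\varepsilon_ap^{-c}\gamma^{-1}\zeta_q^{-\theta\beta_a}$ with $\varepsilon_a=\pm1$ and $\beta_a\in\Z_q$.
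The automorphisms $\zeta_q\mapsto\zeta_q^u$ with $u\equiv1\pmod p$ fix $\gamma$ and the values of $x$, and they map
$\hat x(\theta,\theta a)$ to $\hat x(u\theta,u\theta a)$. By (\ref{phi}), we obtain
\begin{equation}\label{lines}
\gamma x_\theta=\sum_{a:\ \hat x(\theta,\theta a)\neq0}\varepsilon_a\varphi_{\theta,a,\beta_a}.
\end{equation}
We call the summands in (\ref{lines}) the {\boldmath$\theta$}\textbf{-lines} of $x$.
The line with index $a$ has \textbf{slope} $a$, \textbf{sign} $\varepsilon_a$, and \textbf{form} $k_1+ak_2-\beta_a$.
It passes through $k$ if it is nonzero at $k$, that is, if its form is divisible by $p^c$ at $k$.
Distinct $\theta$-lines have distinct slopes.
For $0\le i\le c+1$, let $S_\theta(k,a,i)$ be the set of $\theta$-lines through $k$ whose slopes are congruent to $a$ modulo $p^i$, and put
$$B_\theta(k,a,i)=\sum_{\ell\in S_\theta(k,a,i)}\ell(k).$$

\begin{lem}\label{count}
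Let $x$ be admissible, $\theta\neq0$, $S=S_\theta(k,a,i)$, and $B=B_\theta(k,a,i)$. Then $|S|\in\{0,1,p\}$.
If $|S|=p$, then $B/\gamma\in U_p$ and all lines in $S$ have the same sign.
\end{lem}

\begin{proof}
Average (\ref{lines}) over the points $k+tp^{c+1-i}(-a,1)$, $0\le t<p^i$.
A line whose slope is congruent to $a$ modulo $p^i$ is constant on these points. For any other line, the form runs uniformly through
a coset of a nonzero subgroup of $\Z_q$, so its average is $0$.
Thus $B/\gamma$ is a mean of values of $x_\theta$, and hence a mean of elements of $U_p$. So Lemma \ref{sums} applies to $B$.

We claim that $M(B)\le|S|$. By Lemma \ref{sums}, this can only fail if $B/\gamma\in U_p$ and $|S|=p-1$. Suppose that this happens.
Without changing $S$, we can increase $i$ and adjust $a$ so that the slopes in $S$ are $a+p^id_j$, where $i\le c$ and the $d_j$ are not all congruent modulo $p$.
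Write $B=\sum_j\varepsilon_j\zeta^{t_j}$ accordingly. Then $\sum\varepsilon_j=0$.
Moving from $k$ to $k+tp^{c-i}(-a,1)$ adds $tdp^c$ to the form of a line of slope $a+p^id$. So $S$ is unchanged, and $B$ becomes
$$B_t=\sum_j\varepsilon_j\zeta^{t_j+\theta d_jt}\qquad(0\le t<p).$$
By Lemma \ref{sums}(c), each $B_t/\gamma$ is $0$ or lies in $U_p$. As $p$ divides $\sum_tB_t$, we have
$\sum_tB_t/\gamma\equiv0\pmod{1-\zeta}$. So the number of nonzero $B_t$ is divisible by $p$, and all $B_t$ are nonzero since $B_0\neq0$.
By Lemma \ref{sums}(b), the exponents $t_j+\theta d_jt$ are distinct modulo $p$ for every $t$.
This is impossible, as two of the $d_j$ are incongruent. The claim is proved.

Now fix $\theta,a,i$ and let $k$ vary. By (\ref{phi}), distinct $\theta$-lines are orthogonal functions on $\Z_q^2$.
Hence $\sum_k|B|^2=\sum_k|S|$, and taking traces gives $\sum_kM(B)=\sum_k|S|$.
By the claim, $M(B)=|S|$ for every $k$. The assertions now follow from Lemma \ref{sums}(a) and (b).
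\end{proof}

We will use two consequences of Lemma \ref{count}. First, applying it for both $i$ and $i+1$, where $i\le c$, we get:
\begin{equation}\label{pencil}
\parbox{0.82\textwidth}{If $S_\theta(k,a,i)$ contains two lines whose slopes are incongruent modulo $p^{i+1}$,
then it consists of $p$ lines whose slopes are pairwise incongruent modulo $p^{i+1}$.}
\end{equation}
Second, let $n_\theta(k)$ be the number of $\theta$-lines through $k$. The case $i=0$ and (\ref{pars}) give:
\begin{equation}\label{npt}
\parbox{0.82\textwidth}{$n_\theta(k)=p|x_\theta(k)|^2\in\{0,1,p\}$ for $\theta\neq0$.
If $n_\theta(k)=p$, then $x_{\theta'}(k)=0$ for all $\theta'\ne\theta$.}
\end{equation}

A \textbf{fibre} is a coset of $\langle(p^c,0)\rangle$, and a \textbf{column} is a coset of $\langle(p^{c-1},0)\rangle$.
A line meets a column if and only if its form is divisible by $p^{c-1}$ there. In this case it passes through exactly one of the $p$ fibres of the column.
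Each line meets a proportion $p^{1-c}$ of all columns.

\begin{lem}\label{column}
Let $x$ be admissible and $\theta\ne0$. Then every column meets at most $p$ of the $\theta$-lines.
\end{lem}

\begin{proof}
Let $\mathcal L$ be the set of $\theta$-lines meeting the column of $k$, and suppose $|\mathcal L|>p$.
Let $i$ be maximal such that all slopes in $\mathcal L$ are congruent modulo $p^i$, say to $a$. Then $i\le c-1$, since the slopes are distinct.
For integers $u,v$, put
$$k(u,v)=k+u(p^{c-1},0)+vp^{c-1-i}(-a,1).$$
Moving from $k$ to $k(u,v)$ adds $p^{c-1}(u+dv)$ to the form of a line of slope $a+p^id$. Hence $S_\theta(k(u,v),a,i)\subset\mathcal L$,
and each member of $\mathcal L$ induces a line $u+dv=z$ in the affine plane $\Z_p^2$. We call $d$ modulo $p$ its direction.

\medskip\noindent
{\bf Step 1} \textit{Each of the $p^2$ lines $u+dv=z$ is induced exactly once.}
By the choice of $i$, two different directions occur. By (\ref{pencil}), the intersection point of two induced lines of different directions
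lies on exactly one member of $\mathcal L$ of each direction. So all directions occur, and no line is induced twice.
Let $T_d$ be the set of $z$ that occur in direction $d$. For distinct $d,d',d''$, we obtain
$\rho T_d+(1-\rho)T_{d'}\subset T_{d''}$ with $\rho=(d''-d')/(d-d')\ne0,1$. The Cauchy--Davenport theorem gives
$|T_{d''}|\ge\min\{p,|T_d|+|T_{d'}|-1\}$. So all $T_d$ have the same size, which is $1$ or $p$. As $|\mathcal L|>p$, it is $p$.

\medskip

For $d,z\in\{0,\ldots,p-1\}$, let $\ell_{d,z}\in\mathcal L$ induce $u+dv=z$, and write its slope as $a+p^i(d+p\pi_d(z))$.
By Lemma \ref{count}, all $\ell_{d,z}$ have the same sign $\varepsilon$.

\medskip\noindent
{\bf Step 2} \textit{Modulo $p$, each $\pi_d$ is constant or bijective.}
If $i=c-1$, then $\pi_d$ is injective, as the slopes are distinct modulo $p^{c+1}$.
Let $i\le c-2$ and suppose $\pi_d(z)\not\equiv\pi_d(z')$. Put $a'=a+p^id$ and
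$k'=k+u(p^{c-1},0)+vp^{c-2-i}(-a',1)$. Moving from $k$ to $k'$ adds $p^{c-1}(u+\pi v)$ to the form of a line of slope $a'+p^{i+1}\pi$.
So we can choose $u,v$ such that $\ell_{d,z}$ and $\ell_{d,z'}$ pass through $k'$.
By (\ref{pencil}), the set $S_\theta(k',a',i+1)$ consists of $p$ lines with pairwise incongruent slopes modulo $p^{i+2}$.
Their forms are divisible by $p^{c-1}$ at $k$. So they are the lines $\ell_{d,0},\ldots,\ell_{d,p-1}$, and $\pi_d$ is bijective.

In both cases $\sum_z\pi_d(z)\equiv0\pmod p$. Thus $\pi_d$ is given by a polynomial over $\Z_p$ of degree at most $p-2$.

\medskip\noindent
{\bf Step 3} \textit{A contradiction from the carries.}
We have $B_\theta(k(u,v),a,i)=\varepsilon\sum_{d=0}^{p-1}\zeta^{P_d(u,v)}$ with
\begin{equation}\label{Pd}
P_d(u,v)=\theta\left(\frac{u+dv-z}{p}+v\pi_d(z)\right)+\delta_d(z)\in\Z_p.
\end{equation}
Here $z$ is the least nonnegative residue of $u+dv$ modulo $p$, and $\delta_d(z)$ depends only on $d$ and $z$.
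Note that $P_d(u,v+pt)=P_d(u,v)+\theta dt$. Fix $u,v$. By Lemma \ref{count}, we can write $B_\theta(k(u,v+pt),a,i)=\gamma\zeta^{y(t)}$. Then
$$\sum_{t\in\Z_p}\zeta^{y(t)-\theta dt}=\varepsilon\bar\gamma\zeta^{P_d(u,v)}\quad\text{for all } d.$$
By Result \ref{planar}, the map $d\mapsto P_d(u,v)$ is a quadratic polynomial, and for $p=3$ its leading coefficient does not depend on $(u,v)$.
Put $j=3$ if $p\ge5$ and $j=2$ if $p=3$. With the convention $0^0=1$, it follows that
$$F(u,v)=\sum_{d\in\Z_p}d^{\,p-1-j}P_d(u,v)$$
is constant. Indeed, it is zero for $p\ge5$, and it is the negative of that leading coefficient for $p=3$.

Now restrict $u,v$ to $\{0,\ldots,p-1\}$, and view $F$ as a function on $\Z_p^2$. Since $z^p\equiv(u+dv)^p\pmod{p^2}$, we have, modulo $p$,
$$\frac{u+dv-z}p\equiv\frac{u-u^p}p+\frac{dv-(dv)^p}p+\frac{z^p-z}p-\sum_{l=1}^{p-1}\frac1p\binom pl d^lu^{p-l}v^l.$$
For fixed $d$, each of the first three terms on the right is a function of a single linear form in $u,v$, and so is $\delta_d(z)$.
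These are therefore polynomials of degree at most $p-1$. By Step 2, the same is true for $v\pi_d(z)$.
Consider the unique polynomial of degree less than $p$ in each variable that represents $F$. By (\ref{Pd}), its coefficient of $u^{p-j}v^j$ is
$$-\frac\theta p\binom pj\sum_{d\in\Z_p}d^{\,p-1}=\frac\theta p\binom pj\ne0.$$
So $F$ is not constant, a contradiction.
\end{proof}

\begin{thm}\label{square}
Let $p$ be an odd prime, $c\ge1$, and let $N$ be a subgroup of order $p$ of $G=\Z_{p^{c+1}}^2$.
Then there is no $(G,N)$-perfect function with values in $U_p$.
\end{thm}

\begin{proof}
After applying an automorphism of $G$, we have $N=\langle(p^c,0)\rangle$ and $\omega(p^c,0)=\zeta$.
A perfect function then is admissible and has a $1$-line of every slope.
So a column meets $qp^{1-c}=p^2$ of these lines on average, contradicting Lemma \ref{column}.
\end{proof}

\begin{thm}\label{rect}
Let $p$ be an odd prime and $c\ge2$. Then there is no $\BH(\Z_{p^{c+1}}\times\Z_{p^c},p)$ matrix.
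\end{thm}

\begin{proof}
Let $K=\Z_q\times\Z_{p^c}$ and suppose that $x:K\to U_p$ is $(K,\{0\})$-perfect. View $x$ as a function on $\Z_q^2$.
Then $|\hat x(r,s)|=p^{-c-1/2}$ if $p$ divides $s$, and $\hat x(r,s)=0$ otherwise.
So $x$ is admissible, and for each $\theta\neq0$ the slopes of the $\theta$-lines are the $p^c$ multiples of $p$.
The \textbf{class} of a line of slope $a$ is $a/p$ modulo $p$. Put $f=(0,p^{c-1})$. A $\theta$-line $\ell$ of class $\alpha$ satisfies
\begin{equation}\label{shift}
\ell(k+f)=\zeta^{\theta\alpha}\ell(k).
\end{equation}

\medskip\noindent
{\bf Step 1} \textit{There are two kinds of columns.}
For each $\theta\neq0$, a column meets $p$ of the $\theta$-lines on average, and hence exactly $p$ by Lemma \ref{column}.
By (\ref{npt}), these lines pass through one common fibre or through $p$ different fibres.
If the first alternative holds for some $\theta$, then the common fibre lies on no $\theta'$-line with $\theta'\ne\theta$.
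So the first alternative holds for all $\theta\neq0$, with $p-1$ distinct fibres. We then call the column \textbf{linear}.
In this case $x_0$ vanishes on these $p-1$ fibres, and $x_0=x$ on the remaining one.
Otherwise we call the column \textbf{quadratic}. Then $n_\theta=1$ on the whole column for all $\theta\ne0$, and by (\ref{pars}) we have $|x_\theta|^2=1/p$
there for all $\theta\in\Z_p$. By (\ref{shift}), translation by $f$ preserves the kind of a column.

\medskip\noindent
{\bf Step 2} \textit{Let $k$ lie in a quadratic column, and let $\alpha_\theta$ be the class of the $\theta$-line through $k$.
Then there are $A,B\in\Z_p$ such that $\theta\alpha_\theta=A\theta+B$ for all $\theta\ne0$, and}
\begin{equation}\label{affine}
x_\theta(k+tf)=\zeta^{(A\theta+B)t}x_\theta(k)\quad\text{for all }\theta,t\in\Z_p.
\end{equation}
By Result \ref{planar}, applied to the fibre of $k+tf$, we have $x_\theta(k+tf)=\varepsilon_tp^{-1}\gamma\zeta^{P_t(\theta)}$ for all $\theta\in\Z_p$,
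where $\varepsilon_t=\pm1$ and $P_t$ has degree $2$. By (\ref{shift}), we have $\varepsilon_t=\varepsilon_0$ and $P_t(\theta)=P_0(\theta)+t\theta\alpha_\theta$ for $\theta\ne0$.
Put $Q=P_1-P_0$. If $p\ge5$, it follows that $P_t=P_0+tQ$ as polynomials. As all $P_t$ have degree $2$, we get $\deg Q\le1$.
If $p=3$, then all $P_t$ have the same leading coefficient, and again $P_t=P_0+tQ$ with $\deg Q\le1$.
So we can take $Q(\theta)=A\theta+B$. Note that $B=0$ if and only if all $\alpha_\theta$ are equal.

\medskip\noindent
{\bf Step 3} \textit{The distribution of the classes.}
A \textbf{slab} is a coset of $\langle(p,0),(0,1)\rangle$, and a \textbf{cell} is a coset of $\langle(p^{c-1},0),(0,p^{c-2})\rangle$.
Each line lies in one slab. The form of a line is constant modulo $p^{c-1}$ on a cell, so each cell meets exactly $p$ of the $\theta$-lines.
Write the points of a cell as $k+(up^{c-1},vp^{c-2})$. A line of class $\alpha$ that meets the cell induces a line $u+\alpha v=z$ in $\Z_p^2$,
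and $v$ is constant on columns. By (\ref{pencil}) with $i=1$, the $\theta$-lines of a cell either all have the same class,
or they have distinct classes and pass through a common point.

Fix $\theta\neq0$ and a slab $k_1\equiv j\pmod p$. For a uniformly random point $k$ of the slab, let $X_\alpha$ be the number of $\theta$-lines
of class $\alpha$ meeting the cell of $k$. A line of slope $a$ in the slab meets this cell if and only if $(k_1-j)/p+(a/p)k_2$ has a prescribed value modulo $p^{c-2}$.
For two lines of different classes, these events are independent. So the $X_\alpha$ are pairwise uncorrelated.
Their sum is the constant $p$, and hence they all have variance zero.
Therefore, either all $\theta$-lines of the slab have the same class, or every cell of the slab meets one $\theta$-line of each class.
We call the slab \textbf{$\theta$-pure} or \textbf{$\theta$-mixed} accordingly.

Each line meets a proportion $p^{2-c}$ of the cells of its slab, so a slab contains $p^{c-1}$ of the $\theta$-lines.
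This is also the total number of $\theta$-lines in each class. Thus a $\theta$-pure slab contains all $\theta$-lines of its class,
and so no slab is $\theta$-pure if one slab is $\theta$-mixed. This leaves three cases.

\medskip\noindent
{\bf Case 1} For some $\theta$, all slabs are $\theta$-mixed.
In a given cell, let the $\theta$-lines meet in $(u_0,v_0)$. The columns with $v\equiv v_0\pmod p$ are linear, and the others are quadratic.
Let $k$ be a point of the cell in a quadratic column. The $p-1$ lines through $k$ belong to different values of $\theta$,
so by Step 1 they pass through different points with $v=v_0$. Hence they have different classes, and $B\neq0$ in (\ref{affine}).

Consequently, $y(k)=p^{-1}\sum_{t\in\Z_p}x_0(k+tf)$ vanishes on all quadratic columns.
On a linear column, it vanishes outside one fibre. So $y$ is nonzero on at most a proportion $p^{-2}$ of each cell. Moreover, $|y|\le1$ and
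$y$ takes values in $\Q(\zeta)$. We have $\hat y(p,0)=\hat x(p,0)$, and this number lies in $\zeta_{p^c}^l\Q(\zeta)$ for some $l$ by Result \ref{fd}.
The numbers $\zeta_{p^c}^j$, $0\le j<p^{c-1}$, are linearly independent over $\Q(\zeta)$.
So only the points with $k_1$ in one residue class modulo $p^{c-1}$ contribute to $\hat y(p,0)$.
These points form a union of cells of density $p^{1-c}$. We obtain $|\hat x(p,0)|\le p^{-c-1}$, a contradiction.

\medskip\noindent
{\bf Case 2} All slabs are $\theta$-pure for all $\theta$, and in some slab the class $\alpha_\theta$ of the $\theta$-lines depends on $\theta$.
Suppose that a column of this slab is linear. In its cell, the $p$ lines belonging to any one $\theta$ are parallel and have a common point,
so they induce the same line. Two such lines of different classes intersect, which contradicts (\ref{npt}).
Thus all columns of the slab are quadratic, and (\ref{affine}) holds on the whole slab with fixed $A$ and $B\ne0$.

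We return to the group $K$. The element $z=f-A(p^c,0)$ has order $p$ and lies in $K_1=p\Z_q\times\Z_{p^c}\cong\Z_{p^c}^2$.
The slab is a coset $k^*+K_1$, and $x(k+z)=\zeta^Bx(k)$ on it. Put
$$x'(k)=\frac1p\sum_{t\in\Z_p}x(k+tz)\zeta^{-Bt}.$$
This is the part of the Fourier expansion of $x$ with $\chi(z)=\zeta^B$. By Parseval's identity, $|x'|^2$ has mean $1/p$.
But $x'=x$ on the slab, which has density $1/p$. So $x'$ vanishes outside the slab.
For $y(g)=x(k^*+g)$, $g\in K_1$, and every character $\chi$ of $K$ with $\chi(z)=\zeta^B$, we conclude that
$$|\hat y(\chi|_{K_1})|^2=p^2|\hat x(\chi)|^2=p^{1-2c}.$$
Thus $y$ is $(K_1,\langle z\rangle)$-perfect. This contradicts Theorem \ref{square} for $c-1$.

\medskip\noindent
{\bf Case 3} In each slab, all lines have the same class.
By Step 2, we have $x_0(k+f)=x_0(k)$ on quadratic columns.
View $x_0$ as a function on $\Z_{p^c}^2$. All its Fourier coefficients have modulus $p^{-c-1/2}$. Put
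$$w(k)=\sum_{u\in\Z_p}x_0(k_1+up^{c-1},k_2)\zeta^{-u}.$$
Then $|\hat w(r,s)|=p^{-(c-1)-1/2}$ for $r\equiv1\pmod p$, and $\hat w(r,s)=0$ otherwise.
By Step 1, the values of $w$ on linear columns lie in $U_p$. If all columns were linear, then $w$ would be
$(\Z_{p^c}^2,\langle(p^{c-1},0)\rangle)$-perfect, contrary to Theorem \ref{square}. So there is a quadratic column.

Let $w'=w$ on linear columns and $w'=1$ on quadratic columns. Then $w'-w$ is invariant under translation by $f$.
Hence $w'$ and $w$ have the same Fourier coefficient at $(r,s)$ whenever $s$ is a unit.
It follows that $w''(k_1,k_2)=w'(k_2,k_1)$ is admissible, with $c-1$ in place of $c$,
and that the slopes of its $\theta$-lines are the $p^{c-1}$ elements $a\in\Z_{p^c}$ with $\theta a\equiv1\pmod p$.
From here on, lines and the numbers $n_\theta$ refer to $w''$.
The slopes of a $1$-line and a $(-1)$-line differ by a unit, so their common points have density $p^{-2(c-1)}$.
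Thus $n_1n_{-1}$ has mean $1$. By (\ref{npt}), we have $n_1n_{-1}\le1$ everywhere, and so $n_1=1$ everywhere.
However, if $k$ lies in a quadratic column of $x$, then $w'(k+tf)=1$ for all $t$. This gives a fibre on which $w''$ is constant,
and there $n_1=0$. This contradiction completes the proof.
\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $p$ be a prime and let $K$ be an abelian group of order $p^m>1$ and exponent $p^e$.
A $\BH(K,p^b)$ matrix exists if and only if
\begin{equation}\label{crit}
b\ge\max\{1,\ e-\lfloor m/2\rfloor\},\quad\text{and}\quad b\ge2\ \text{ if $K$ is critical}.
\end{equation}
More generally, let $h$ be a multiple of $p$. Suppose that $K$ is not critical, or that $p^2$ divides $h$, or that $p=3$ and $h$ is even.
Then a $\BH(K,h)$ matrix exists if and only if $\nu_p(h)\ge e-\lfloor m/2\rfloor$.
\end{thm}

\begin{proof}
The second statement follows from Corollary \ref{suff}, Theorem \ref{six}, and Theorem \ref{bound} with $N=\{0\}$.
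For the first statement, the case $b=0$ is trivial, so it only remains to exclude $\BH(K,p)$ matrices for critical $K$.
For odd $p$, this is Theorem \ref{rect}. For $p=2$, the row sum of such a matrix would be an integer with square $2^m$,
which is impossible for odd $m$.
\end{proof}

\begin{cor}\label{rds}
Let $p$ be an odd prime, let $G$ be an abelian group of order $p^{m+1}$ with $m\ge1$, and let $N$ be a subgroup of order $p$.
Then $G$ contains a $(p^m,p,p^m,p^{m-1})$ difference set relative to $N$ if and only if $\exp(G)\le p^{1+\lfloor m/2\rfloor}$
and $(G,N)$ is not one of the pairs in $(\ref{exc})$.
\end{cor}

\begin{proof}
Combine Theorems \ref{constr}, \ref{bound}, \ref{square}, and \ref{rect}.
\end{proof}

\begin{remark}\label{open}\rm
For abelian $p$-groups, Theorem \ref{main} leaves two situations undecided, in both of which $h$ has a prime divisor different from $p$.
The first is that $p$ does not divide $h$; see \cite{duc,swx} for constructions.
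The second is that $K$ is critical, $\nu_p(h)=1$, and $h\ne p$, unless $p=3$ and $h$ is even.
For groups whose order is not a prime power, Corollary \ref{suff} gives sufficient conditions only.
In particular, we do not decide whether the conditions of Result \ref{old} are necessary for all cyclic groups.
For $h=2$, this is the circulant Hadamard conjecture, a proof of which was recently given in \cite{oai}.
\end{remark}

\end{document}
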